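\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
{\theoremstyle{remark}\newtheorem{rem}[thm]{Remark}}
\newenvironment{proofof}[2]{\begin{proof}[Proof of #1 \ref{#2}]}{\end{proof}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\vol}{\operatorname{vol}}

\title{Cutting sequences, decay of correlations at prescribed times and Lebesgue spectrum for products of interval exchanges.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that Cartesian products of interval exchange transformations can have Lebesgue spectrum, and that this is typical when there are enough factors. For any permutation of genus at least two and all large $k$, the product of almost every $k$-tuple of interval exchanges has countable Lebesgue spectrum on the tensor product of the spaces of mean zero functions, although each factor is rigid. Two factors are enough for a Lebesgue component if one of them is an explicit square-tiled interval exchange. Both results come from a theorem which says that, on average over the lengths, correlations are polynomially small at \emph{every} large time. Its proof combines renormalization with a volume estimate for finite cutting sequences.
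\end{abstract}

\section{Introduction}

A linear trajectory in a square is coded by a Sturmian sequence, and the underlying dynamical system is a rotation. Rotations have pure point spectrum, and so does any Cartesian product of rotations. When the square is replaced by an octagon, as in the work of Smillie and Ulcigrai \cite{SU}, cutting sequences can still be described by renormalization, but the rotation becomes an \emph{interval exchange transformation} and the spectral picture changes. Interval exchanges are never mixing (Katok \cite{Ka}). In higher genus almost all of them are weakly mixing (Avila and Forni \cite{AF}). Almost all of them are also rigid, and hence have singular spectrum (Veech \cite{Ve84}). For exchanges of three intervals, Berk \cite{Be} has recently excluded a Lebesgue component for all values of the lengths.

In this paper we study the spectrum of \emph{products} of interval exchanges. Chaika \cite{Ch} proved that almost every pair of interval exchanges is disjoint and has a uniquely ergodic product. We show that singularity of the spectrum is lost when one takes products: a typical product with sufficiently many factors has a Lebesgue component of infinite multiplicity, and so does the product of a typical interval exchange with one explicit interval exchange.

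The known estimates on correlations of interval exchanges are averages over \emph{time}. They do not say at which times the correlations are large, and so they do not prevent these times from being the same for all the factors. Our main step is to convert an average over time into an average over \emph{parameters} at a prescribed time.

\paragraph{Outline.}
The rest of this section contains the definitions, the statements and a discussion of earlier work. In \S\ref{renormsec} we recall what we need about renormalization and we bound the volume of the set of orbit segments with given letter counts. In \S\ref{decaysec} we prove the decay of correlations at prescribed times, and in \S\ref{productsec} we apply it to typical products. In \S\ref{squaresec} we treat the product with two factors.

\subsection{Basic definitions}

\subsubsection{Interval exchanges and cutting sequences}

Let $\A$ be an alphabet with $d$ letters and let $\pi$ be an irreducible permutation, given as a pair of orderings of $\A$. For $\lambda\in\R_+^{\A}$ put $|\lambda|=\sum_a\lambda_a$. Cut $I=[0,|\lambda|)$ into half-open intervals $I_a$ of length $\lambda_a$, arranged in the first order. The \emph{interval exchange} $T=T_\lambda$ translates these intervals so that they appear in the second order. The translation on $I_a$ is a linear form in $\lambda$ with integer coefficients. The map $T$ preserves normalized Lebesgue measure $\mu=\mu_\lambda$. Rescaling $\lambda$ gives an isomorphic map, so we take our parameters in
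\[
\Lambda=\{\lambda\in\R_+^{\A} : 1\le|\lambda|\le2\},
\]
with $d$-dimensional Lebesgue measure. We discard once and for all the null set of $\lambda$ with rationally dependent coordinates. By Keane \cite{Ke}, the remaining $T_\lambda$ are minimal.

The \emph{genus} of $\pi$ is the genus of the translation surfaces obtained by suspending $T_\lambda$ (see \cite{Ve82}). It is at least two exactly when the Rauzy class of $\pi$ contains no rotation.

The \emph{cutting sequence} of $x\in I$ lists the labels of the intervals which contain $x,Tx,T^2x,\dots$. For example, the sequences of sides crossed by linear trajectories in a centrally symmetric convex octagon with opposite sides identified arise in this way, from the order reversing permutation on four letters, which has genus two. For a finite word $w$, the points whose cutting sequence begins with $w$ form an interval $[w]$, possibly empty. By minimality the functions
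\[
f_w=\mathbf 1_{[w]}-\mu([w])
\]
span a dense subspace of the space $L^2_0(\mu)$ of mean zero functions.

\subsubsection{Spectral measures and correlations}

We write $e(x)=e^{2\pi ix}$. If $U$ is a unitary operator on a separable Hilbert space, the \emph{spectral measure} of a vector $\varphi$ is the measure $\sigma$ on $\R/\Z$ with $\int e(n\omega)\ud\sigma(\omega)=\langle U^n\varphi,\varphi\rangle$. The vectors with absolutely continuous spectral measure form a closed subspace, and $U$ has \emph{absolutely continuous spectrum} if this is the whole space. It has \emph{countable Lebesgue spectrum} if it is a direct sum of countably infinitely many copies of the shift on $\ell^2(\Z)$. For a measure preserving map $T$ these terms refer to the operator $f\mapsto f\circ T$.

The \emph{correlations} of a word $w$ are the real numbers
\[
c_n^w(\lambda)=\langle f_w\circ T_\lambda^n,f_w\rangle=\mu_\lambda([w]\cap T_\lambda^{-n}[w])-\mu_\lambda([w])^2 .
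\]
They satisfy $c^w_{-n}=c^w_n$. Let us call $D\in(0,1]$ a \emph{Ces\`aro exponent} for $\pi$ if, for almost every $\lambda$ and every $w$,
\begin{equation}\label{cesaro}
\sum_{|n|\le M}c_n^w(\lambda)^2=O(M^{1-D}),
\end{equation}
where the constant may depend on $\lambda$ and $w$.

We use the polynomial weak mixing theorem of Avila, Forni and Safaee in the following form.

\begin{thm}[\cite{AFS}]\label{afs}
If $\pi$ has genus at least two, there is $\alpha>0$ with the following property. For almost every $\lambda$ there is $C_\lambda$ such that, for every Lipschitz function $f$ of mean zero and every $M\ge1$,
\[
\frac1M\sum_{n=0}^{M-1}|\langle f\circ T_\lambda^n,f\rangle|\le C_\lambda\|f\|_{\mathrm{Lip}}^2M^{-\alpha}.
\]
\end{thm}

\noindent It follows that \emph{every permutation of genus at least two has a Ces\`aro exponent}. Indeed, $f_w$ is within $O(\eta^{1/2})$ in $L^2$ of a mean zero function of Lipschitz norm $O(\eta^{-1})$. Hence $M^{-1}\sum_{0\le n<M}|c_n^w|=O(\eta^{-2}M^{-\alpha}+\eta^{1/2})$. Taking $\eta=M^{-2\alpha/5}$ and using $|c_n^w|\le1$ gives (\ref{cesaro}) with $D=\alpha/5$.

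\subsection{Statement of the results.}

From now on $\pi$ has genus at least two and $D$ is a Ces\`aro exponent for $\pi$.

\subsubsection{Typical products}

\begin{thm}\label{productthm}
If $kD>2$, then for almost every $(\lambda_1,\dots,\lambda_k)\in\Lambda^k$ the product $T_{\lambda_1}\times\dots\times T_{\lambda_k}$ has countable Lebesgue spectrum on
\[
L^2_0(\mu_{\lambda_1})\otimes\dots\otimes L^2_0(\mu_{\lambda_k}).
\]
If $(k+1)D>2$, then for almost every $k$-tuple the spectrum on this space is absolutely continuous.
\end{thm}

\noindent The factors have to be chosen independently. For almost every $\lambda$ all the Cartesian powers of $T_\lambda$ are rigid, and therefore have singular spectrum.

\subsubsection{Products with two factors}

Let $\theta\in(0,1)$ be badly approximable, for instance $\theta=\sqrt2-1$. For $N\ge2$ define $S_N$ on $\R/N\Z\times\Z/N\Z$ by
\begin{equation}\label{Sdef}
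S_N(x,j)=(x+\theta,\ j+\lfloor x\rfloor).
\end{equation}
After laying the $N$ circles end to end, $S_N$ becomes an exchange of $N(N+1)$ intervals. It has the following geometric description. Take unit squares indexed by $(i,j)\in(\Z/N\Z)^2$, and glue $(i+1,j)$ to the right of $(i,j)$ and $(i,j+i)$ on top of it. Then $S_N$ is the return map to the top sides of the linear flow with velocity $(\theta,1)$ on this connected square-tiled surface. In particular $S_N$ is uniquely ergodic, by the Veech dichotomy \cite{Ve89}. Let $\mathscr H_N$ be the $S_N$-invariant space of square integrable functions of the form $g(x)e(j/N)$.

\begin{thm}\label{twothm}
There is $N_0=N_0(\pi,\theta)$ such that, for every $N\ge N_0$ and almost every $\lambda$, the product $T_\lambda\times S_N$ has countable Lebesgue spectrum on $L_0^2(\mu_\lambda)\otimes\mathscr H_N$. In particular, the product of two minimal interval exchanges can have a Lebesgue component of infinite multiplicity.
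\end{thm}

\subsubsection{Correlations at a prescribed time}

Both theorems rest on the following estimate.

\begin{thm}\label{decaythm}
Let $w$ be a word and let $0<D'<D/2$. There are measurable sets $G_n\subset\Lambda$ such that almost every $\lambda$ belongs to $G_n$ for all large $n$, and
\[
\int_{G_n}c_n^w(\lambda)^2\ud\lambda=O(n^{-D'})\qquad\text{as } n\to\infty.
\]
\end{thm}

\noindent No value of $n$ is excluded, even though no individual $T_\lambda$ is mixing.

\paragraph{Relation with earlier work.}
Ryzhikov \cite{Ry} constructed pairs of rigid transformations whose product has a Lebesgue component. His examples are built for this purpose, starting from rank one constructions, and are not given as interval exchanges. For \emph{flows}, one can vary the speed of a factor. This dilates its spectral measure, and the projection argument of Marstrand and Kaufman \cite{Mar,Kau} applies. The analogue of the absolute continuity statement in Theorem \ref{productthm} for translation flows can be deduced in this way from the H\"older estimates of Forni \cite{Fo} and of Bufetov and Solomyak \cite{BS}. A map has no speed that can be varied, and changing the lengths changes the orbits themselves. Theorem \ref{decaythm} takes the place of the projection argument in this situation.

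Our results have two limitations. We do not determine the least $k$ in Theorem \ref{productthm}; two typical factors would give absolutely continuous spectrum for any $\pi$ with a Ces\`aro exponent $D>2/3$. Also, our statements apply to typical centrally symmetric octagons but not to the regular octagon of \cite{SU}, whose directions give a null set of parameters.

\section{Renormalization and orbit segments}\label{renormsec}

\subsection{Rauzy--Veech towers}

We recall some standard facts about Rauzy--Veech induction (see \cite{Ve82,MMY}). It produces a decreasing sequence of intervals $I^{(j)}=[0,|\lambda^{(j)}|)$, with $I^{(0)}=I$. The return map of $T$ to $I^{(j)}$ is an exchange of $d$ intervals $I_a^{(j)}$ of lengths $\lambda_a^{(j)}$. The points of $I_a^{(j)}$ have a common return time $h_a^{(j)}$, and a common cutting sequence $W_a^{(j)}$ up to this time. The intervals
\[
T^sI_a^{(j)},\qquad a\in\A,\quad 0\le s<h_a^{(j)},
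\]
partition $I$. We call them the \emph{floors} of level $j$ and label them by the pairs $(a,s)$. The floors with a given letter $a$ form a \emph{tower}.

We have $\lambda=B\lambda^{(j)}$, where $B\in SL(d,\Z)$ has non-negative entries and column sums $h_a^{(j)}$. In particular the heights $h_a^{(j)}$ have no common divisor. The matrix $B$, the words $W_a^{(j)}$ and the permutation of the return map depend only on the \emph{path} $\gamma$ formed by the first $j$ moves of the induction. The parameters whose induction begins with $\gamma$ form the cone $\mathscr C_\gamma=B\R_+^{\A}$. Two such cones are disjoint unless one of the paths extends the other. Finally, the numbers $H_j=\max_ah_a^{(j)}$ tend to infinity and satisfy $H_j\le H_{j+1}\le2H_j$.

Let $j^+$ be the first level at which every tower passes through all the towers of level $j$. Equivalently, the matrix expressing $\lambda^{(j)}$ in terms of $\lambda^{(j^+)}$ is positive. Marmi, Moussa and Yoccoz \cite{MMY} proved that almost every $\lambda$ satisfies condition (a) of their definition of Roth type. They also proved that the product of a fixed number of consecutive matrices of their acceleration is positive. Together these facts say that, for almost every $\lambda$,
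\begin{equation}\label{roth}
H_{j^+}=H_j^{1+o(1)}\qquad\text{as } j\to\infty.
\end{equation}

\begin{lemma}\label{balanced}
Suppose that $\lambda\in\Lambda$ satisfies (\ref{roth}). Then:
\begin{enumerate}
\item[(a)] $\lambda_a^{(j)}\ge H_j^{-1-o(1)}$ for all $a\in\A$;
\item[(b)] the words $W_a^{(j)}$, $a\in\A$, have a common prefix of length $H_j^{1-o(1)}$;
\item[(c)] a subinterval of $I$ which is missed by an orbit segment of $n$ points has length at most $n^{-1+o(1)}$, uniformly in the segment.
\end{enumerate}
\end{lemma}

\begin{proof}
Positivity gives
\begin{equation}\label{widths}
\lambda_a^{(j)}\ge|\lambda^{(j^+)}|\ge|\lambda|/H_{j^+},
\end{equation}
which proves (a).

For large $j$, let $i$ be the largest level with $i^+\le j$. Then $H_j\le H_{(i+1)^+}\le(2H_i)^{1+o(1)}$, so $H_i=H_j^{1-o(1)}$. Each tower of level $j$ passes through all the towers of level $i$. Hence
\begin{equation}\label{heights}
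\min_ah_a^{(j)}\ge H_i=H_j^{1-o(1)}.
\end{equation}
By (\ref{widths}) at level $i$, the interval $I^{(j)}\subset I^{(i^+)}$ lies in the leftmost interval $I_b^{(i)}$. So all the words $W_a^{(j)}$ begin with $W_b^{(i)}$, and (b) follows from (\ref{heights}) at level $i$.

For (c), let $j$ be the largest level with $2H_{j^+}\le n$. As before, $H_j=n^{1-o(1)}$. The segment runs through a whole tower of level $j^+$, and so meets every floor of level $j$. By (\ref{heights}) these floors have length at most $n^{-1+o(1)}$. An interval missed by the segment is contained in two adjacent floors.
\end{proof}

\subsection{The volume of orbit segments with given letter counts.}

Let $R_\ell$ be an exchange of $d$ intervals with a fixed permutation and length vector $\ell$. Consider an orbit segment $y_t=R_\ell^ty$, $0\le t\le k$, consisting of distinct points. Its \emph{letter count} is the vector $v\in\Z_{\ge0}^{\A}$ which records how many of $y_0,\dots,y_{k-1}$ lie in each of the $d$ intervals, so that $|v|=k$. We call the segment \emph{$\delta$-dense} if every subinterval of $[0,|\ell|)$ which misses $y_0,\dots,y_{k-1}$ has length at most $\delta$.

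\begin{lemma}\label{volume}
Fix $v$ with $|v|=k\ge1$ and fix $\delta>0$. The set of pairs $(\ell,y)\in\R^{d+1}$ whose orbit segment has letter count $v$ and is $\delta$-dense has volume at most $(k+1)^2\delta^{d+1}$.
\end{lemma}

\noindent The first step of the proof recovers a cutting sequence from its letter count and two more integers. This idea is familiar from discrete interval exchanges \cite{FZ}, and from the use of integer train track weights to count simple curves \cite{Mi}.

\begin{proof}
Rank the points $y_0,\dots,y_k$ from left to right by $0,\dots,k$. Let $p$ and $q$ be the ranks of $y_0$ and $y_k$. It is enough to prove the bound $\delta^{d+1}$ for each of the at most $(k+1)^2$ pairs $(p,q)$.

The points $y_0,\dots,y_{k-1}$ have the ranks different from $q$. The vector $v$ and the first ordering of $\A$ tell us which of these ranks lie in each interval. The points $y_1,\dots,y_k$ have the ranks different from $p$. The vector $v$ and the second ordering tell us which of these lie in the image of each interval. Since $R_\ell$ is increasing on each interval, the triple $(v,p,q)$ determines the action of $R_\ell$ on ranks. Starting from $p$, we recover the rank and the letter of every $y_t$ with $t<k$.

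Thus, once $(v,p,q)$ is fixed, each $y_t$ is a fixed linear form in $(\ell,y)$ with integer coefficients. The same is true of the $d+1$ endpoints of the exchanged intervals. The order in which $y_0,\dots,y_{k-1}$ and these endpoints appear is also fixed. The differences between consecutive points in this order are therefore fixed integer linear forms. On our set they all take values in $[0,\delta]$.

Each of the coordinates $\ell_a$ and $y$ is a telescoping sum of these forms. So we can choose $d+1$ of the forms which are linearly independent. They define a linear map of $\R^{d+1}$ whose determinant is a non-zero integer, and which sends our set into $[0,\delta]^{d+1}$.
\end{proof}

\begin{rem}
There are about $k^{d-1}$ possible letter counts. When $\delta$ is close to $1/k$, the lemma says that none of them receives much more than its share of the total volume.
\end{rem}

\section{Decay of correlations at a prescribed time.}\label{decaysec}

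In this section we prove Theorem \ref{decaythm}. To study time $n$ we renormalize until the towers have height about $\sqrt n$, and then average over the remaining lengths. We will see that, after this averaging, the graph of $T^n$ gives each pair of floors not much more mass than the product measure does.

Fix the word $w$ and a number $0<\varepsilon<1/4$. We take $n$ large and put
\[
Q=n^{1/2},\qquad L=\lfloor Qn^{-\varepsilon}\rfloor,\qquad\delta=n^{-1+\varepsilon}.
\]
In this section $X\lesssim Y$ means that $X\le CY$ with $C$ depending only on $d$.

\subsection{Good parameters}

Stop the induction at the first level $j$ with $H_j\ge Q$, so that $H_j<2Q$. Let $\Gamma_n$ be the set of paths obtained in this way. We write $I'$, $\lambda'$, $h_a$ and $W_a$ for the data at this level, and all floors will be floors of this level.

The cones $\mathscr C_\gamma$, $\gamma\in\Gamma_n$, are disjoint. Since $\det B=1$ and $|\lambda|=\sum_ah_a\lambda'_a$, we have
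\[
\vol(\mathscr C_\gamma\cap\Lambda)=\frac{\vol(\Lambda)}{\prod_ah_a}\ge\frac{\vol(\Lambda)}{(2Q)^d}.
\]
Hence
\begin{equation}\label{numberpaths}
\#\Gamma_n\le(2Q)^d.
\end{equation}

Let $G_n$ be the set of $\lambda\in\Lambda$ with the following three properties.
\begin{enumerate}
\item[(G1)] The words $W_a$ have a common prefix of length $L+|w|$, and $\lambda'_a\ge n^{-\varepsilon}/Q$ for all $a$.
\item[(G2)] Every subinterval of $I$ which is missed by an orbit segment of at least $n/2$ points has length at most $\delta$.
\item[(G3)] $\sum_{|l|<L}c_l^w(\lambda)^2\le n^\varepsilon L^{1-D}$.
\end{enumerate}
By Lemma \ref{balanced} and (\ref{cesaro}), almost every $\lambda$ lies in $G_n$ for all large $n$. Note that (G1) implies $L\le h_a<2Q$ for all $a$.

\subsection{The averaged graph of $T^n$}

Within a cone $\mathscr C_\gamma$ we identify the floors of different parameters by their labels.

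\begin{prop}\label{graph}
For every $\gamma\in\Gamma_n$ and every pair of floors $P,P'$,
\[
\int_{G_n\cap\mathscr C_\gamma}\mu_\lambda(P\cap T_\lambda^{-n}P')\ud\lambda\lesssim n^{(2d+3)\varepsilon}Q^{-d-2}.
\]
\end{prop}

\begin{proof}
We may assume that $G_n\cap\mathscr C_\gamma$ is not empty. Since $|\lambda|\ge1$, the integral is at most the volume of
\[
E=\{(\lambda,x) : \lambda\in G_n\cap\mathscr C_\gamma,\ x\in P,\ T^n_\lambda x\in P'\}.
\]
Let $P$ and $P'$ have labels $(a,s)$ and $(b,s')$, and put $y=T^{-s}x\in I'$. We have $\lambda=B\lambda'$, and $x-y$ is a fixed linear form in $\lambda$. So the change of variables $(\lambda,x)\mapsto(\lambda',y)$ preserves volume.

Put $n'=n+s-s'$, which lies between $n/2$ and $2n$. For $(\lambda,x)\in E$ the point $T^{n'}y$ is in $I'$. Therefore $T^{n'}y=R^ky$ for some $k\ge1$, where $R$ is the return map to $I'$. The letter count $v$ of the segment $y,\dots,R^ky$ satisfies
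\begin{equation}\label{lineareq}
\sum_{c\in\A}h_cv_c=n'.
\end{equation}
In particular $|v|\le K:=2n/L$. The points $y,\dots,R^{k-1}y$ are exactly those among $y,\dots,T^{n'-1}y$ which lie in $I'$. By (G2), the $R$-orbit segment is $\delta$-dense.

Let us count the solutions of (\ref{lineareq}) in non-negative integers. A solution is determined by the coordinates $v_c$ with $c\ne a$. These lie in $[0,K]$ and satisfy
\[
\sum_{c\ne a}h_cv_c\equiv n'\pmod{h_a}.
\]
Since the heights have no common divisor, the left side defines a surjective homomorphism $(\Z/h_a\Z)^{d-1}\to\Z/h_a\Z$. So the congruence has exactly $h_a^{d-2}$ solutions modulo $h_a$. As $K\ge2Q>h_a\ge L$, the number of solutions of (\ref{lineareq}) is at most
\[
(2K/h_a)^{d-1}h_a^{d-2}\le(2K)^{d-1}/L.
\]

Applying Lemma \ref{volume} to each of them, we obtain
\[
\vol(E)\le\frac{(2K)^{d-1}}{L}(K+1)^2\delta^{d+1}\lesssim\frac{(K\delta)^{d+1}}{L}.
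\]
The proposition follows because $K\delta\lesssim n^{2\varepsilon}/Q$ and $1/L\lesssim n^\varepsilon/Q$.
\end{proof}

\subsection{Averaging along orbits}

Proposition \ref{graph} is only an upper bound, so it cannot detect cancellation by itself. We first average along orbit segments of length $L$, where (G3) provides the cancellation, and then apply the proposition to the square of this average.

\begin{proofof}{Theorem}{decaythm}
Let $\gamma\in\Gamma_n$ be such that $G_n\cap\mathscr C_\gamma$ is not empty, and choose $\lambda_*$ in this set. Put $m_*=\mu_{\lambda_*}([w])$. For any $\lambda\in\mathscr C_\gamma$ define
\[
f=\mathbf 1_{[w]}-m_*,\qquad\Psi(x,y)=\frac1L\sum_{t=0}^{L-1}f(T^tx)f(T^ty).
\]
The cutting sequence of a point in the floor $(a,s)$ begins with the last $h_a-s$ letters of $W_a$, followed by the common prefix in (G1). So its first $L+|w|$ letters depend only on $\gamma$, $a$ and $s$. It follows that $\Psi$ takes a constant value $\Psi(P,P')$ on each product of floors, and that this value \emph{does not depend on $\lambda\in\mathscr C_\gamma$}.

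We estimate these values using the parameter $\lambda_*$, for which $f=f_w$. Expanding the square and using (G3),
\[
\iint\Psi^2\ud\mu_{\lambda_*}\ud\mu_{\lambda_*}=\frac1{L^2}\sum_{t,t'=0}^{L-1}c^w_{t-t'}(\lambda_*)^2\le n^\varepsilon L^{-D}.
\]
By (G1) each floor has $\mu_{\lambda_*}$-measure at least $n^{-\varepsilon}/(2Q)$. Hence
\begin{equation}\label{psisum}
\sum_{P,P'}\Psi(P,P')^2\le4n^{3\varepsilon}Q^2L^{-D}.
\end{equation}

Now let $\lambda\in G_n\cap\mathscr C_\gamma$ and put $m=\mu_\lambda([w])$. Since $\mu_\lambda$ is invariant,
\[
\int\Psi(x,T^nx)\ud\mu_\lambda(x)=c_n^w(\lambda)+(m-m_*)^2,\qquad\iint\Psi\ud\mu_\lambda\ud\mu_\lambda=(m-m_*)^2.
\]
Subtracting, and applying the Cauchy--Schwarz inequality to each integral, we get
\[
c_n^w(\lambda)^2\le2\sum_{P,P'}\Psi(P,P')^2\Big(\mu_\lambda(P\cap T^{-n}P')+\mu_\lambda(P)\mu_\lambda(P')\Big).
\]
Each floor has measure at most $1/L$, because its tower has at least $L$ floors. We integrate over $G_n\cap\mathscr C_\gamma$ and use Proposition \ref{graph} and (\ref{psisum}):
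\[
\int_{G_n\cap\mathscr C_\gamma}c_n^w(\lambda)^2\ud\lambda\lesssim n^{3\varepsilon}Q^2L^{-D}\Big(n^{(2d+3)\varepsilon}Q^{-d-2}+L^{-2}\vol(\mathscr C_\gamma\cap\Lambda)\Big).
\]
Finally we sum over $\gamma$, using (\ref{numberpaths}) for the first term and the disjointness of the cones for the second. This gives
\[
\int_{G_n}c_n^w(\lambda)^2\ud\lambda\lesssim n^{(2d+6)\varepsilon}L^{-D}\lesssim n^{-D/2+(2d+7)\varepsilon}.
\]
It remains to choose $\varepsilon$ with $(2d+7)\varepsilon\le D/2-D'$.
\end{proofof}

\section{The spectrum of typical products}\label{productsec}

\subsection{Absolute continuity}

The correlations of a tensor product of vectors are the products of their correlations, and a measure with square summable Fourier coefficients is absolutely continuous. We will combine these two facts with the following consequence of Theorem \ref{decaythm}.

\begin{prop}\label{summable}
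Let $r\ge1$, and let $(u_n)_{n\in\Z}$ be a sequence with $\sum_{|n|\le M}|u_n|^2=O(M^\beta)$ for some $0\le\beta<rD/2$. Then for almost every $(\lambda_1,\dots,\lambda_r)\in\Lambda^r$ and all words $w_1,\dots,w_r$,
\[
\sum_{n\in\Z}|u_n|^2\prod_{i=1}^rc_n^{w_i}(\lambda_i)^2<\infty.
\]
\end{prop}

\begin{proof}
There are countably many choices of words, so we may fix one. Choose $D'$ with $\beta/r<D'<D/2$, and let $G_n^i$ be the sets given by Theorem \ref{decaythm} for $w_i$. Then
\[
\int_{\Lambda^r}\sum_{n\ne0}|u_n|^2\prod_{i=1}^r\mathbf 1_{G^i_{|n|}}(\lambda_i)\,c_n^{w_i}(\lambda_i)^2\ud\lambda_1\cdots\ud\lambda_r\le C\sum_{n\ne0}|u_n|^2|n|^{-rD'}.
\]
The terms on the right with $2^j\le|n|<2^{j+1}$ contribute $O(2^{j(\beta-rD')})$, so the sum converges. Hence the integrand is finite almost everywhere. For almost every tuple, all but finitely many of the indicator functions are equal to one.
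\end{proof}

\subsection{Countable Lebesgue spectrum}

One additional factor turns absolutely continuous spectrum into countable Lebesgue spectrum.

\begin{lemma}\label{countable}
Let $U_1$ have absolutely continuous spectrum on a non-zero space, and suppose that the maximal spectral type $\nu$ of $U_2$ has full support. Then $U_1\otimes U_2$ has countable Lebesgue spectrum.
\end{lemma}

\begin{proof}
Split the space of $U_1$ into infinitely many non-zero orthogonal invariant subspaces. On any one of them, the maximal spectral type is Lebesgue measure restricted to a set $A$ of positive measure. The tensor product of this subspace with the space of $U_2$ then has maximal spectral type with density $\omega\mapsto\nu(\omega-A)$.

Suppose that this density vanishes on a set $A'$ of positive measure. By Fubini's theorem the function $t\mapsto\mathrm{Leb}(A'\cap(A+t))$ has integral zero with respect to $\nu$. But this function is continuous, non-negative and not identically zero, which contradicts the assumption on $\nu$.

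So $U_1\otimes U_2$ is a direct sum of infinitely many operators, each with maximal spectral type equivalent to Lebesgue measure. It therefore has this type, with infinite multiplicity almost everywhere.
\end{proof}

\begin{proofof}{Theorem}{productthm}
Suppose that $(k+1)D>2$, that is, $1-D<(k-1)D/2$. Fix $\lambda_1$ satisfying (\ref{cesaro}) and a word $w_1$. Apply Proposition \ref{summable} with $u_n=c_n^{w_1}(\lambda_1)$, $\beta=1-D$ and $r=k-1$. By Fubini's theorem, for almost every $k$-tuple all the vectors $f_{w_1}\otimes\dots\otimes f_{w_k}$ have square summable correlations. These vectors span a dense subspace of the tensor product, so the spectrum there is absolutely continuous.

If $kD>2$, what we have just proved applies to the first $k-1$ factors. The last factor is aperiodic, so by the Rokhlin lemma its spectrum on $L^2_0$, as a set, is the whole circle. Lemma \ref{countable} completes the proof.
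\end{proofof}

\section{A square-tiled interval exchange}\label{squaresec}

To prove Theorem \ref{twothm} we need an interval exchange to which Proposition \ref{summable} applies with $r=1$. Consider the map $S_N$ in (\ref{Sdef}) and the function $\varphi(x,j)=e(j/N)$. In this section all constants depend only on $\theta$.

\begin{prop}\label{flat}
There is $C_0$ such that, for every $N\ge2$,
\[
\sum_{|n|\le M}|\langle\varphi\circ S_N^n,\varphi\rangle|^2=O(M^{C_0/N}).
\]
\end{prop}

\noindent The reason is that the cocycle $e(\lfloor x\rfloor/N)$ is close to the cocycle $e(x/N)$ of an Anzai skew product \cite{An}, for which the corresponding correlations vanish when $n\ne0$. We will approximate the ratio of the two cocycles by a coboundary, and control the Fourier coefficients of its transfer function in $\ell^{4/3}$.

\subsection{An approximate coboundary}

The following lemma is a standard discrete form of the theorem of M.~Riesz on conjugate functions. For $\ell^2$ it is a version of Hilbert's inequality, see Montgomery and Vaughan \cite{MV}. We write $\|x\|$ for the distance from $x$ to $\Z$.

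\begin{lemma}\label{riesz}
Let $x_r\in\R/\Z$ be points with $\|x_r-x_s\|\ge\eta$ for $r\ne s$. The matrix with entries $(e(x_r-x_s)-1)^{-1}$ for $r\ne s$ and zero diagonal has norm $O(1/\eta)$ on $\ell^{4/3}$.
\end{lemma}

\begin{proof}
We have $(e(x)-1)^{-1}=-\frac12-\frac i2\cot\pi x$. There are at most $1/\eta$ points, so the constant term contributes $O(1/\eta)$.

Let $\Delta_r$ be the arc of length $\eta/2$ centered at $x_r$. Let $\mathcal K$ be the conjugate function operator, which has kernel $\cot\pi(x-y)$ and is bounded on $L^{4/3}$. By H\"older's inequality, the matrix with entries $(\eta/2)^{-2}\langle\mathcal K\mathbf 1_{\Delta_s},\mathbf 1_{\Delta_r}\rangle$ has norm $O(1/\eta)$ on $\ell^{4/3}$. Its diagonal vanishes by antisymmetry. Its other entries differ from $\cot\pi(x_r-x_s)$ by $O(\eta\|x_r-x_s\|^{-2})$. The absolute row and column sums of these errors are $O(1/\eta)$, so the matrix of errors also has norm $O(1/\eta)$.
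\end{proof}

Let $\psi(x)=x-\lfloor x\rfloor-\frac12$. It has mean zero, and $\widehat\psi(m)=-1/(2\pi im)$ for $m\ne0$.

\begin{lemma}\label{coboundary}
For every integer $K\ge2$ there is a real trigonometric polynomial $F$ on $\R/\Z$ such that:
\begin{enumerate}
\item[(a)] the function $F(x+\theta)-F(x)-\psi(x)$ has $L^2$ norm $O(K^{-1/2})$;
\item[(b)] convolution with $\widehat F$ has norm $O(\log K)$ on $\ell^{4/3}(\Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $l\ge2$ put $a_l=(l-1)^{-2}-2l^{-2}+(l+1)^{-2}$. Then $0<a_l=O(l^{-4})$, and summing by parts twice gives $\sum_{l\ge2}(l-|m|)_+a_l=m^{-2}$ for $m\ne0$. So the weights
\[
\kappa(m)=m^2\sum_{l=2}^K(l-|m|)_+a_l\qquad(m\ne0)
\]
lie in $[0,1]$, vanish for $|m|\ge K$, and satisfy $1-\kappa(m)=O(m^2/K^2)$. Define $F$ by $\widehat F(0)=0$ and, for $m\ne0$,
\begin{equation}\label{Fhat}
\widehat F(m)=\frac{\kappa(m)\widehat\psi(m)}{e(m\theta)-1}=-\frac1{2\pi i}\sum_{l=2}^Ka_l\,\frac{m\,(l-|m|)_+}{e(m\theta)-1}.
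\end{equation}
Then $F$ is real. The square of the norm in (a) is $\sum_{m\ne0}(1-\kappa(m))^2|\widehat\psi(m)|^2=O(1/K)$.

For (b), let $J$ be a set of $l$ consecutive integers. Since $\theta$ is badly approximable, the points $r\theta$ with $r\in J$ are at mutual distance at least $c/l$, for some $c>0$. By Lemma \ref{riesz}, the matrix with entries $(e((r-s)\theta)-1)^{-1}$, for distinct $r,s\in J$, has norm $O(l)$. Let $A_J$ be the matrix obtained by multiplying these entries by $r-s$. It is the commutator of the diagonal matrix $(r-\min J)_{r\in J}$ with the previous matrix, so it has norm $O(l^2)$.

Two integers $r$ and $s$ lie together in exactly $(l-|r-s|)_+$ of the sets $J$. Hence $\sum_JA_J$ is the operator of convolution with $m(l-|m|)_+/(e(m\theta)-1)$. The sets $J$ fall into $l$ families of pairwise disjoint sets, and the sum over each family is block diagonal. So this operator has norm $O(l^3)$. By (\ref{Fhat}), convolution with $\widehat F$ has norm $O\big(\sum_{l=2}^Ka_ll^3\big)=O(\log K)$.
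\end{proof}

\begin{proofof}{Proposition}{flat}
Put $u_n=\langle\varphi\circ S_N^n,\varphi\rangle$. Since $u_0=1$ and $|u_{-n}|=|u_n|$, it is enough to consider $1\le n\le M$, where $M\ge2$. Let $\psi_n(x)=\sum_{t=0}^{n-1}\psi(x+t\theta)$. Writing $\lfloor x\rfloor=x-\frac12-\psi(x)$, we find
\[
|u_n|=\left|\frac1N\int_0^Ne\Big(\frac1N\sum_{t=0}^{n-1}\lfloor x+t\theta\rfloor\Big)\ud x\right|=\left|\frac1N\int_0^Ne\Big(\frac{nx}N\Big)e\Big(-\frac{\psi_n(x)}N\Big)\ud x\right|.
\]
The function $\psi_n$ has period one. So $u_n=0$ unless $n=Nm$ for an integer $m$, and in that case $|u_n|$ is the modulus of the Fourier coefficient of $e(-\psi_n/N)$ at $-m$.

Apply Lemma \ref{coboundary} with $K=M^3$ and put $g=e(F/N)$. Expanding the exponential in its power series and using (b), we get
\[
\|\widehat g\|_{\ell^{4/3}}\le\exp(C_1N^{-1}\log K)=M^{3C_1/N}
\]
for a constant $C_1$. By (a), the function $e(-\psi_n(x)/N)$ is within $O(nK^{-1/2})$ in $L^2$ of $g(x)\overline{g(x+n\theta)}$. Therefore, for $n=Nm$,
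\[
|u_n|\le b(m)+O(nK^{-1/2}),\qquad\text{where}\quad b(m)=\sum_{r\in\Z}|\widehat g(r-m)|\,|\widehat g(r)|.
\]
Young's inequality gives $\|b\|_{\ell^2}\le\|\widehat g\|_{\ell^{4/3}}^2$. Since $\sum_{n\le M}n^2/K\le1$, we conclude that $\sum_{n=1}^M|u_n|^2=O(M^{12C_1/N})$.
\end{proofof}

\subsection{The product with a typical interval exchange.}

\begin{proofof}{Theorem}{twothm}
Let $N>2C_0/D$. By Proposition \ref{flat} we can apply Proposition \ref{summable} with $r=1$ and $u_n=\langle\varphi\circ S_N^n,\varphi\rangle$. So, for almost every $\lambda$, all the vectors $f_w\otimes\varphi$ have absolutely continuous spectral measure.

Let $U$ be the operator of $T_\lambda\times S_N$ on $L_0^2(\mu_\lambda)\otimes\mathscr H_N$, and let $V$ be multiplication by $e(x/N)$ in the second factor. Then
\begin{equation}\label{commutation}
V^{-1}UV=e(\theta/N)\,U.
\end{equation}
Hence the spectral measure of $V^q(f_w\otimes\varphi)$ is a translate of that of $f_w\otimes\varphi$, for every $q\in\Z$. These vectors span a dense subspace, so $U$ has absolutely continuous spectrum.

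Now split $L^2_0(\mu_\lambda)$ into infinitely many non-zero orthogonal invariant subspaces $\mathscr L_i$. Each $\mathscr L_i\otimes\mathscr H_N$ is invariant under both $U$ and $V$. Its maximal spectral type is Lebesgue measure restricted to a set $A_i$ of positive measure. By (\ref{commutation}), the set $A_i$ is invariant, up to a null set, under the irrational rotation by $\theta/N$. So every $A_i$ has full measure, and $U$ has countable Lebesgue spectrum.
\end{proofof}

\end{document}
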